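\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Approximation Threshold of Multiway Uncut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiway uncut problem, also known as maximum happy edges, asks to split an edge-weighted graph into $k$ parts, one for each of $k$ terminals, while keeping as much weight as possible inside the parts. In 2006, Langberg, Rabani and Swamy rounded its linear programming relaxation to obtain the approximation factor $(2+\sqrt2)/4=0.8535\ldots$, and exhibited an integrality gap of $6/7$. The true gap and the best achievable factor have remained open. We show that both equal $(2+\sqrt2)/4$. The result on the gap is unconditional, and the hardness result is a reduction from Unique Games.

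Our instance is a convex combination of two instances in a high-dimensional simplex. We analyze it by the method that B\'erczi, Chandrasekaran, Kir\'aly and Madan developed for multiway cut, which rests on a Sperner-type inequality that degrades linearly with the number of inadmissible labels. An obstacle on the way to hardness is that the known conversion of LP gaps into hardness for multiway cut does not apply to the uncut objective. We overcome it by showing that functions of low influence can hardly distinguish the local distributions of our LP solution from one global Gaussian distribution.
\end{abstract}

\section{Introduction}
An instance of the \emph{multiway uncut} problem consists of an undirected graph $G=(V,E)$, weights $w:E\to\R_{\ge0}$ and terminals $s_1,\dots,s_k\in V$. A \emph{cut} is a labeling $P:V\to[k]=\{1,\dots,k\}$ with $P(s_i)=i$ for every $i$. Its \emph{value} is the total weight of the edges whose ends have equal labels, and we seek a cut of maximum value. We write \emph{$k$-way uncut} when $k$ is fixed.

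This is the maximization form of multiway cut, and it was introduced by Langberg, Rabani and Swamy \cite{LRS06}. Zhang and Li \cite{ZL15} arrived at it in the study of homophily in networks, under the name \emph{maximum happy edges}: extend a partial coloring of a graph so as to maximize the number of monochromatic edges. Since an edge to a terminal acts as a reward for one label, it is also the problem of maximizing the score of a ferromagnetic Potts model with non-negative unary rewards.

The best known algorithms use the relaxation of C\u{a}linescu, Karloff and Rabani \cite{CKR00}. Let $\Delta_k$ be the set of probability vectors in $\R^k$, with corners $e^1,\dots,e^k$. For the uncut objective, the \emph{CKR relaxation} reads
\begin{align*}
\max\ &\sum_{uv\in E}w(uv)\sum_{i=1}^k\min\{x^u_i,x^v_i\}\\
&x^u\in\Delta_k\quad(u\in V),\qquad x^{s_i}=e^i\quad(i\in[k]).
\end{align*}
Its \emph{integrality gap} $\rho_k$ is the infimum, over instances with $k$ terminals, of the maximum value of a cut divided by the LP optimum. Throughout, let
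\[
\rho:=\frac{2+\sqrt2}{4}=0.85355\ldots,\qquad\text{so that}\qquad \frac1\rho=4-2\sqrt2 .
\]

Langberg et al.\ gave a $\rho$-approximation that chooses between the rounding of Kleinberg and Tardos \cite{KT02} and the cut that gives all non-terminals the same label. They also constructed instances with gap tending to $6/7=0.85714\ldots$. Zhang, Xu, Jiang, Li, Lin and Miyano \cite{ZXJ18} refined the guarantee for each fixed $k$, but for unbounded $k$ the factor $\rho$ has not been improved. On the complexity side, the problem inherits NP-hardness for $k\ge3$ from multiway cut \cite{DJPSY94}. We know of no earlier inapproximability factor near $\rho$ or $6/7$.

Two questions were thus left open: the value of the integrality gap, and whether a stronger tool such as semidefinite programming can beat the LP. We answer both.

\begin{theorem}\label{thm:gap}
The integrality gap of the CKR relaxation for $k$-way uncut satisfies $\rho\le\rho_k\le\rho+O(k^{-1/2})$.
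\end{theorem}

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture. For every $\epsilon>0$ there is a $k=O(\epsilon^{-3})$ such that it is NP-hard to approximate $k$-way uncut within a factor of $\rho+\epsilon$.
\end{theorem}

The inequality $\rho_k\ge\rho$ is the result of \cite{LRS06}; the upper bound and the hardness are new. Theorem \ref{thm:hard} also holds for maximum happy edges in simple unweighted graphs (Corollary \ref{cor:unweighted}). A recent preprint \cite{OAI26} gives a proof of the Unique Games Conjecture, and with that result the assumption can be dropped. We use only the statement of the conjecture.

Both theorems depend on an inequality for labelings of the $m$-element subsets of a set (Theorem \ref{thm:sperner}). It can also be read as a limit on correlated sampling when the players may abstain.

\section{Background and Result}\label{sec:background}
We build on three lines of work.

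\paragraph{Gap instances for multiway cut.}
A labeling of points of a simplex is \emph{Sperner-admissible} if every point receives a label from its support. Mirzakhani and Vondr\'ak \cite{MV15} determined the minimum number of non-monochromatic cells of the simplex-lattice hypergraph under such labelings. Angelidakis, Makarychev and Manurangsi \cite{AMM17} introduced \emph{non-opposite cuts}, which may also use one extra label anywhere. They showed that only these cuts matter once an instance is copied onto all faces of a much larger simplex.

B\'erczi, Chandrasekaran, Kir\'aly and Madan \cite{BCKM18} connected the two. They extended the bound of \cite{MV15} to non-opposite cuts, with a loss that is linear in the number of extra labels on a face. They then took a convex combination with instances that charge for the extra label. This gave a gap of $1.20016$ for multiway cut. That bound has since been raised to $1.2325$ \cite{CM26} (see also \cite{BHPZ26}). We follow the plan of \cite{BCKM18}, and for the uncut objective it turns out to give the exact answer.

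\paragraph{Correlated sampling.}
Suppose that two players hold sets $A$ and $B$, and each must name an element of their own set. If each names their first element in a shared random order, they agree with probability $|A\cap B|/|A\cup B|$. Bavarian, Ghazi, Haramaty, Kamath, Rivest and Sudan \cite{BGH20} proved that taking the first element is optimal when $A$ and $B$ are independent $p$-biased sets. They also observed that this extends to sets drawn independently from a common random superset, and we use a distribution of this kind.

We need a version of their bound that allows the extra label, which we denote by $\star$. Fix integers $2\le m<n$. For a set $S$, call a map $Q:\binom{S}{m}\to S\cup\{\star\}$ \emph{non-opposite} if $Q(A)\in A\cup\{\star\}$ for every $A$. For independent uniform $A,B\in\binom{[n]}{m}$, define
\[
J=J(n,m):=\E\,\frac{|A\cap B|}{|A\cup B|}\in(0,1).
\]

\begin{theorem}\label{thm:sperner}
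Let $Q$ be a non-opposite map on $\binom{[n]}{m}$ that assigns $\star$ to a $\beta$ fraction of the sets. For independent uniform $A,B\in\binom{[n]}{m}$,
\[
\Pr[Q(A)=Q(B)]\le J+(1-J)\beta .
\]
\end{theorem}

\paragraph{Unique Games.}
A \emph{unique game} is a bipartite graph with sides $U$ and $W$, together with a permutation $\pi_{uv}$ of $[R]$ for every edge $uv$ with $u\in U$ and $v\in W$. An assignment $\sigma:U\cup W\to[R]$ satisfies $uv$ if $\sigma(u)=\pi_{uv}(\sigma(v))$. The Unique Games Conjecture of Khot \cite{Kho02} states that for every $\delta>0$ there is an $R$ for which it is NP-hard to tell whether some assignment satisfies at least a $1-\delta$ fraction of the edges, or every assignment satisfies at most a $\delta$ fraction. As usual, we may assume that all nodes of $U$ have the same degree \cite{KR08}.

Manokaran, Naor, Raghavendra and Schwartz \cite{MNRS08} turned CKR gaps into Unique Games hardness for multiway cut. Their theorem concerns a ratio of cut weights, and such a ratio does not survive complementation. Raghavendra's theorem \cite{Rag08} does cover maximization, but it starts from a gap for a semidefinite relaxation. Hence neither result derives Theorem \ref{thm:hard} from Theorem \ref{thm:gap}, and we give a separate argument.

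\section{Outline of Ideas}
The non-terminal nodes of our instance are the $m$-element subsets $A$ of $[k]$. The LP solution places $A$ at the center of the face of $\Delta_k$ spanned by $A$. We combine two instances on these nodes.
\begin{itemize}
\item Instance 1 joins $A$ to the terminals $s_i$ with $i\in A$. A cut that gives inadmissible labels to a $\beta$ fraction of the sets has value $1-\beta$. The LP solution has value $1$.
\item Instance 2 joins two independent $m$-subsets of a random $n$-subset of $[k]$, where $n$ is much smaller than $k$. By Theorem \ref{thm:sperner}, the same cut has value at most about $J+(1-J)\beta$. The LP solution has value $p:=m/n$.
\end{itemize}
Each instance alone has a cut of value $1$. When they are mixed in the proportion $(1-J):1$, the dependence on $\beta$ cancels. Every cut then has value at most about $1$, whereas the LP solution has value $1-J+p$. For large $m$ we have $J\approx p/(2-p)$, and for $z\in[0,1]$,
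\begin{equation}\label{eq:opt}
1+z-\frac{z}{2-z}=4-(2-z)-\frac{2}{2-z}\le 4-2\sqrt2=\frac1\rho ,
\end{equation}
with equality at $z=2-\sqrt2$. This dictates the choice of $p$.

For the hardness result, we replace the node $A$ by the strings in $A^R$. An edge $AB$ becomes a distribution on pairs of strings that agree in as many coordinates as possible. Labeling each string by one fixed coordinate achieves essentially the LP value. We must show that a labeling without influential coordinates does no better than a cut of the original instance.

To this end, we replace each coordinate by a Gaussian vector in $\R^k$ that is shared by all the sets $A$. Once the Gaussians are fixed, what remains is a fractional labeling of the original instance. The substitution does not preserve covariances: on each edge $AB$ it makes an error of rank one, whose norm is typically a constant. However, the direction of the error depends on $A\setminus B$, which the labeling of $A^R$ cannot see. Averaging over $B$ spreads the error over $m-1$ dimensions, and its effect vanishes as $m$ grows.

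\section{A gap instance for multiway uncut}
Fix integers $2\le m<n\le k$. Let $p:=m/n$, $J:=J(n,m)$ and $\A:=\binom{[k]}{m}$. Let $\D$ be the following distribution on pairs $(A,B)$: choose a uniform $S\in\binom{[k]}{n}$, and then choose $A,B\in\binom{S}{m}$ uniformly and independently. It is symmetric in $A$ and $B$, and its marginals are uniform on $\A$.

We allow loops and parallel edges. A loop adds its weight to the value of every integral or fractional solution. Deleting the loops therefore only strengthens the upper bounds on ratios that we prove.

\subsection{Gap instance as a convex combination}
Both instances have node set $\A\cup\{s_1,\dots,s_k\}$.
\begin{enumerate}
\item \textbf{Instance $I_1$.} For every $A\in\A$ and $i\in A$, there is an edge $As_i$ of weight $1/|\A|$.
\item \textbf{Instance $I_2$.} For every ordered pair $(A,B)$, there is an edge $AB$ of weight $\D(A,B)$.
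\end{enumerate}
We take the convex combination with multipliers $(1-J)/(2-J)$ and $1/(2-J)$. Scaling does not affect the gap, so we clear the denominator and work with
\[
I:=(1-J)\,I_1+I_2 .
\]

\subsection{Gap of the convex combination}
For a map $F:\A\to\Delta_k$, let
\[
\val(F):=(1-J)\,\E_{A}\sum_{i\in A}F_i(A)+\E_{(A,B)\sim\D}\ip{F(A)}{F(B)} .
\]
If $F(A)=e^{P(A)}$ for a cut $P$, then $\val(F)$ is the value of $P$ on $I$. General maps $F$ will be needed in Section \ref{sec:hardness}.

\begin{theorem}\label{thm:value}
Every $F:\A\to\Delta_k$ satisfies $\val(F)\le 1+2n/k$.
\end{theorem}

We first record what this gives for the integrality gap.

\begin{prop}\label{prop:lp}
The LP optimum of $I$ is at least $1-J+p$. If $m=\lfloor(2-\sqrt2)n\rfloor$, then $1-J+p\ge 1/\rho-O(1/n)$.
\end{prop}
\begin{proof}
Set $x^A:=\one_A/m$. Each of the $m$ edges of $I_1$ at $A$ contributes $1/m$ of its weight, so this solution has value $1$ on $I_1$. On $I_2$ it has value $\E Z=p$, where $Z:=|A\cap B|/m$.

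The variable $mZ$ is hypergeometric, so $\mathrm{Var}\,Z\le p(1-p)/m\le1/(4m)$. We have $J=\E\varphi(Z)$ for $\varphi(z):=z/(2-z)$, and $\varphi''\le4$ on $[0,1]$. Taylor's theorem gives $J\le\varphi(p)+1/(2m)$. Finally, $|p-(2-\sqrt2)|\le1/n$, and equality holds in \eqref{eq:opt} at $2-\sqrt2$.
\end{proof}

\begin{corollary}\label{cor:gap}
$\rho_k\le\rho+O(k^{-1/2})$.
\end{corollary}
\begin{proof}
We may assume that $k$ is large. Take $n=\lfloor\sqrt k\rfloor$ and $m=\lfloor(2-\sqrt2)n\rfloor$. By Theorem \ref{thm:value} and Proposition \ref{prop:lp}, we get $\rho_k\le(1+2n/k)/(1/\rho-O(1/n))$.
\end{proof}

Together with the rounding scheme recalled in Section \ref{sec:rounding}, this proves Theorem \ref{thm:gap}. We now derive Theorem \ref{thm:value} from Theorem \ref{thm:sperner}, which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{thm:value}]
Draw the labels $P(A)$ independently from the distributions $F(A)$. The resulting cut has expected value at least $\val(F)$. Indeed, the two quantities differ only on loops, where the cut earns $1\ge\ip{F(A)}{F(A)}$. So it suffices to bound the value of a cut $P$.

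Put $Q(A):=P(A)$ if $P(A)\in A$, and $Q(A):=\star$ otherwise. Let $\beta$ be the fraction of sets in $\A$ with $Q(A)=\star$. The value of $P$ on $I_1$ is $1-\beta$.

Now draw $S,A,B$ as in the definition of $\D$. Suppose that $P(A)=P(B)$ but $Q(A)\ne Q(B)$. Then the common label lies in exactly one of $A$ and $B$, so $P(A)\in S\setminus A$ or $P(B)\in S\setminus B$. Given $A$, the set $S\setminus A$ is a uniform $(n-m)$-subset of $[k]\setminus A$. Hence
\[
\Pr[P(A)\in S\setminus A]\le\frac{n-m}{k-m}\le\frac nk ,
\]
and the same holds for $B$. Thus the value of $P$ on $I_2$ is at most $\Pr[Q(A)=Q(B)]+2n/k$.

For each $S$, the restriction of $Q$ to $\binom Sm$ is non-opposite. Let $\beta_S$ be the fraction of these sets labeled $\star$, so that $\E\beta_S=\beta$. Applying Theorem \ref{thm:sperner} to each $S$ and averaging gives $\Pr[Q(A)=Q(B)]\le J+(1-J)\beta$. The value of $P$ on $I$ is therefore at most
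\[
(1-J)(1-\beta)+J+(1-J)\beta+\frac{2n}{k}=1+\frac{2n}{k}.\qedhere
\]
\end{proof}

\section{Agreement of non-opposite maps}
We prove Theorem \ref{thm:sperner} by comparing $Q$ with truncations of the map $A\mapsto\min A$. In this section, $A$ and $B$ are independent uniform $m$-subsets of $[n]$. Let
\[
a_t:=\Pr[A\cap[t]=\emptyset]\quad(0\le t\le n),\qquad L:=n-m+1 .
\]
Then $1=a_0>a_1>\dots>a_L=0$, and $a_t=0$ for $t\ge L$. For $\beta\in[0,1]$ and $t\in[n]$, define
\[
d_t(\beta):=\max\{a_{t-1},\beta\}-\max\{a_t,\beta\},\qquad
\Phi(\beta):=\beta^2+\sum_{t=1}^n d_t(\beta)^2 .
\]
The theorem is the combination of the following two claims.

\begin{claim}
If a non-opposite map $Q$ assigns $\star$ to a $\beta$ fraction of the sets, then $\Pr[Q(A)=Q(B)]\le\Phi(\beta)$.
\end{claim}
\begin{proof}
Let $q_i:=\Pr[Q(A)=i]$ for $i\in[n]$. By independence, $\Pr[Q(A)=Q(B)]=\beta^2+\sum_iq_i^2$. Rename the elements of $[n]$ so that $q_1\ge\dots\ge q_n$. Put $q_{n+1}:=0$ and $d_t:=d_t(\beta)$.

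If $Q(A)\in[t]$, then $A$ meets $[t]$ and $Q(A)\neq\star$. Hence
\[
q_1+\dots+q_t\le1-\max\{a_t,\beta\}=d_1+\dots+d_t .
\]
Summation by parts yields
\[
\sum_{t=1}^n q_t^2=\sum_{t=1}^n(q_t-q_{t+1})\sum_{i\le t}q_i
\le\sum_{t=1}^n(q_t-q_{t+1})\sum_{i\le t}d_i=\sum_{t=1}^nq_td_t .
\]
By the Cauchy--Schwarz inequality, $\sum_tq_t^2\le\sum_td_t^2$.
\end{proof}

\begin{claim}
$\Phi(\beta)\le J+(1-J)\beta$ for every $\beta\in[0,1]$.
\end{claim}
\begin{proof}
On each interval $[a_t,a_{t-1}]$ all the functions $d_s$ are affine, so $\Phi$ is convex there. It is therefore enough to check the points $\beta=a_t$ with $0\le t\le L$. At these points,
\[
\Phi(a_t)=a_t^2+\sum_{s=1}^t(a_{s-1}-a_s)^2 .
\]
For $s\in[L]$ we have $a_s=(1-p_s)a_{s-1}$, where $p_s:=m/(n-s+1)$. It follows that
\[
(a_{s-1}-a_s)^2=r_s\,\omega_s,\qquad\text{where}\quad r_s:=\frac{p_s}{2-p_s}\quad\text{and}\quad\omega_s:=a_{s-1}^2-a_s^2 .
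\]
The weights $\omega_1,\dots,\omega_L$ are positive and sum to $1$. Moreover,
\[
\sum_{s=1}^Lr_s\omega_s=\sum_{s=1}^L\Pr[\min A=s]^2=\Pr[\min A=\min B]=J .
\]
For the last equality, note that the probability is unchanged if the minima are taken in a uniformly random order of $[n]$. They coincide exactly when the first element of $A\cup B$ lies in $A\cap B$.

The sequence $r_s$ is increasing, so its $\omega$-weighted mean over an initial segment is at most its overall mean $J$. Thus $\sum_{s\le t}r_s\omega_s\le J(1-a_t^2)$, and
\[
\Phi(a_t)\le J+(1-J)a_t^2\le J+(1-J)a_t .\qedhere
\]
\end{proof}

Equality holds in Theorem \ref{thm:sperner} for $Q(A)=\min A$ and for $Q\equiv\star$. These two maps correspond to the two cuts between which the algorithm of \cite{LRS06} chooses.

\section{Hardness of approximation}\label{sec:hardness}
In this section we prove Theorem \ref{thm:hard}. The reduction follows the long-code template of Khot, Kindler, Mossel and O'Donnell \cite{KKMO07}, with a test built from the local distributions of a fractional solution as in \cite{MNRS08,Rag08}. The step specific to our instance is Claim \ref{claim:covariance}.

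\subsection{A test built from the gap instance}\label{sec:test}
Let $\eta\in(0,1)$ and let $R$ be a positive integer. We equip $A^R$ with the uniform measure, and $\|\cdot\|$ denotes the Euclidean norm. A \emph{noisy copy} of $x\in A^R$ is obtained by resampling each coordinate from $A$, independently with probability $\eta$. For $g:A^R\to\R^k$, let $Tg(x)$ be the expectation of $g$ at a noisy copy of $x$. The \emph{influence} of coordinate $j$ is
\[
\Inf_j(g):=\E\|g-\E_jg\|^2,
\]
where $\E_j$ averages over the $j$-th coordinate. It is a convex function of $g$.

For each $A\in\A$, fix an orthonormal basis $h_{A,1},\dots,h_{A,m-1}$ of the space of vectors in $\R^k$ that are supported on $A$ and have coordinate sum $0$. The functions $\chi_{A,0}:=1$ and $\chi_{A,a}(i):=\sqrt m\,h_{A,a}(i)$ form an orthonormal basis of $L^2(A)$. So every $g:A^R\to\R^k$ has an expansion
\[
g(x)=\sum_{\alpha\in\{0,\dots,m-1\}^R}\hat g(\alpha)\prod_{j=1}^R\chi_{A,\alpha_j}(x_j),\qquad\hat g(\alpha)\in\R^k ,
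\]
and $\Inf_j(g)=\sum_{\alpha:\alpha_j\ne0}\|\hat g(\alpha)\|^2$. The operator $T$ multiplies $\hat g(\alpha)$ by $(1-\eta)^{|\alpha|}$, where $|\alpha|$ counts the non-zero entries of $\alpha$. If $g$ takes values in $\Delta_k$, then $\sum_\alpha\|\hat g(\alpha)\|^2\le1$. Since $t(1-\eta)^{2t}\le1/\eta$ for all $t\ge0$, we then have
\begin{equation}\label{eq:totalinf}
\Inf_j(Tg)\le1\quad\text{for all }j,\qquad\text{and}\qquad\sum_{j=1}^R\Inf_j(Tg)\le\frac1\eta .
\end{equation}

For $A,B\in\A$, let $\mu_{AB}$ be the following distribution on $A\times B$. Choose $i\in A$ uniformly. If $i\in B$, output $(i,i)$; otherwise output $(i,i')$ for a uniform $i'\in B\setminus A$. Both marginals are uniform, and the two entries agree with probability $|A\cap B|/m$.

For a family $f=(f_A)_{A\in\A}$ of functions $f_A:A^R\to\Delta_k$, define
\[
\test(f):=(1-J)\,\E\sum_{i\in A}f_{A,i}(x)+\E\ip{f_A(x)}{f_B(y)} ,
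\]
where $(A,B)\sim\D$ and the pairs $(x_j,y_j)$ are drawn independently from $\mu_{AB}$. Clearly $\test(f)\le2$. The following lemma is proved in Section \ref{sec:lowinf}.

\begin{lemma}\label{lem:lowinf}
For all $m,n,k,\eta$ there is a $\tau>0$ such that the following holds for every $R$. Let $f_A=Tg_A$, where $g_A:A^R\to\Delta_k$ for each $A\in\A$. If $\Inf_j(f_A)\le\tau$ for all $A$ and $j$, then
\[
\test(f)\le1+\frac{2n}{k}+\frac1{\eta m}+\eta .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:hard}}\label{sec:reduction}
Let $k$ be large, and set
\[
n:=\lfloor k^{2/3}\rfloor,\qquad m:=\lfloor(2-\sqrt2)n\rfloor,\qquad\eta:=1/\lceil k^{1/3}\rceil .
\]
Take $\tau$ from Lemma \ref{lem:lowinf}, and let $\delta:=\min\{\eta,\ \eta^2\tau^2/(4|\A|)\}$. We reduce from unique games with this $\delta$. All these parameters, and hence $R$, are constants.

The non-terminal nodes are the triples $(v,A,x)$ with $v\in W$, $A\in\A$ and $x\in A^R$. For a permutation $\pi$ of $[R]$, write $x\circ\pi$ for the string whose $j$-th entry is $x_{\pi(j)}$. Consider the following experiment.
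\begin{enumerate}
\item Choose $u\in U$ uniformly, and choose neighbors $v,v'$ of $u$ uniformly and independently.
\item Choose $(A,B)\sim\D$, and choose $(x_j,y_j)\sim\mu_{AB}$ independently for $j\in[R]$.
\item Let $x'\in A^R$ and $y'\in B^R$ be independent noisy copies of $x$ and $y$. Output the nodes
\[
X:=(v,A,x'\circ\pi_{uv})\qquad\text{and}\qquad Y:=(v',B,y'\circ\pi_{uv'}).
\]
\end{enumerate}
For each outcome, say of probability $\theta$, we add an edge $XY$ of weight $\theta$, and an edge $Xs_i$ of weight $(1-J)\theta$ for every $i\in A$. The construction takes polynomial time. A cut $P$ has value
\begin{equation}\label{eq:cutvalue}
(1-J)\Pr[P(X)\in A]+\Pr[P(X)=P(Y)] .
\end{equation}

\begin{claim}\label{claim:yes}
If some assignment satisfies at least a $1-\delta$ fraction of the edges of the game, then some cut has value at least $1-J+p-4\eta$.
\end{claim}
\begin{proof}
Let $\sigma$ be such an assignment, and put $P(v,A,x):=x_{\sigma(v)}$. Then $P(X)\in A$ always holds. Let $j:=\sigma(u)$. With probability at least $1-2\delta-2\eta$, both $uv$ and $uv'$ are satisfied and coordinate $j$ is resampled in neither copy. In that case $P(X)=x_j$ and $P(Y)=y_j$. Since $\Pr[x_j=y_j]=p$ and $\delta\le\eta$, the claim follows.
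\end{proof}

\begin{claim}\label{claim:no}
If every assignment satisfies at most a $\delta$ fraction of the edges of the game, then every cut has value at most $1+2n/k+1/(\eta m)+3\eta$.
\end{claim}
\begin{proof}
Given a cut $P$, define functions from $A^R$ to $\Delta_k$ by
\[
g_{v,A}(x):=e^{P(v,A,x)},\qquad g^u_A(x):=\E_v\,g_{v,A}(x\circ\pi_{uv}),\qquad f^u_A:=Tg^u_A ,
\]
where the expectation is over a uniform neighbor $v$ of $u$. Conditioned on $u,A,B,x,y$, the labels $P(X)$ and $P(Y)$ are independent, with distributions $f_A^u(x)$ and $f_B^u(y)$. Hence \eqref{eq:cutvalue} equals $\E_u\test(f^u)$.

Call $u$ \emph{bad} if $\Inf_j(f^u_A)>\tau$ for some $A$ and $j$, and let $b$ be the fraction of bad nodes in $U$. By Lemma \ref{lem:lowinf}, the value of $P$ is at most $1+2n/k+1/(\eta m)+\eta+2b$. It remains to show that $b\le\eta$.

For $v\in W$, let $\Lambda(v)$ be the set of $j\in[R]$ such that $\Inf_j(Tg_{v,A})\ge\tau/2$ for some $A$. By \eqref{eq:totalinf}, $|\Lambda(v)|\le2|\A|/(\eta\tau)$. Choose $\sigma(v)$ uniformly from $\Lambda(v)$, or arbitrarily if this set is empty. For a bad $u$, fix a witness $(A,j)$ and set $\sigma(u):=j$. Assign the other nodes of $U$ arbitrarily.

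Let $u$ be bad. The operator $T$ commutes with permutations of the coordinates, so convexity gives
\[
\tau<\Inf_j(f^u_A)\le\E_v\,\Inf_{\pi_{uv}^{-1}(j)}(Tg_{v,A}) .
\]
These influences are at most $1$. Therefore $\pi_{uv}^{-1}(j)\in\Lambda(v)$ for at least a $\tau/2$ fraction of the neighbors $v$ of $u$. The expected fraction of edges satisfied by $\sigma$ is thus at least $b\,\eta\tau^2/(4|\A|)$. This is at most $\delta$, so $b\le\eta$.
\end{proof}

By Proposition \ref{prop:lp} and our choice of parameters, the bound in Claim \ref{claim:yes} is at least $1/\rho-O(k^{-1/3})$. The bound in Claim \ref{claim:no} is $1+O(k^{-1/3})$. The ratio of the second to the first is at most $\rho+O(k^{-1/3})$, which proves Theorem \ref{thm:hard}. \qed

\subsection{Proof of Lemma \ref{lem:lowinf}}\label{sec:lowinf}
We use the invariance principle of Mossel, O'Donnell and Oleszkiewicz in the following qualitative form.

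\begin{theorem}[{\cite[Theorem 3.20]{MOO10}}]\label{thm:moo}
For all $m\ge2$, $\eta\in(0,1)$ and $\epsilon_0>0$ there is a $\tau>0$ such that the following holds for every $R$. Let $|A|=m$, and let $g:A^R\to[0,1]$ satisfy $\Inf_j(Tg)\le\tau$ for all $j$. In the expansion of $Tg$, replace the variables $\chi_{A,a}(x_j)$, for $a\in[m-1]$ and $j\in[R]$, by independent standard Gaussians. The resulting random variable $\Gamma$ satisfies $\E\,\mathrm{dist}(\Gamma,[0,1])^2\le\epsilon_0$.
\end{theorem}

The hypothesis in \cite{MOO10} is on the influences of the part of $g$ of degree at most a constant $D$. These are at most $(1-\eta)^{-2D}\Inf_j(Tg)$, so the form above follows.

Choose $\epsilon_0$ so that $\xi:=2k\sqrt{\epsilon_0}$ satisfies $(2+\sqrt m)\xi\le\eta$, and take $\tau$ from Theorem \ref{thm:moo}. Let $f$ be as in the lemma. Let $\gamma=(\gamma_1,\dots,\gamma_R)$ consist of independent standard Gaussian vectors in $\R^k$, independent of $(A,B)$. Using the same $\gamma$ for every $A\in\A$, define
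\[
\Gamma_A:=\sum_\alpha\hat f_A(\alpha)\prod_{j:\alpha_j\ne0}\ip{h_{A,\alpha_j}}{\gamma_j}\ \in\R^k .
\]
For fixed $A$, the variables $\ip{h_{A,a}}{\gamma_j}$ are independent standard Gaussians. Hence
\begin{equation}\label{eq:moments}
\E_\gamma\Gamma_A=\E_xf_A(x),\qquad\E_\gamma\|\Gamma_A\|^2=\E_x\|f_A(x)\|^2\le1 .
\end{equation}

The first claim says that this substitution nearly preserves the quadratic term of the test, on average over the edges.

\begin{claim}\label{claim:covariance}
$\E\ip{f_A(x)}{f_B(y)}\le\E\ip{\Gamma_A}{\Gamma_B}+1/(\eta m)$, where both expectations include $(A,B)\sim\D$.
\end{claim}
\begin{proof}
Fix $A$ and $B$, and let $d:=|A\setminus B|=|B\setminus A|$. We define matrices $M$ and $N$ indexed by $\{0,\dots,m-1\}$. Let
\[
M(a,b):=\E_{(i,i')\sim\mu_{AB}}\,\chi_{A,a}(i)\chi_{B,b}(i') .
\]
Let $N(0,0):=1$, and for $a,b\ge1$ let $N(a,0):=N(0,b):=0$ and
\[
N(a,b):=\E\ip{h_{A,a}}{\gamma_1}\ip{h_{B,b}}{\gamma_1}=\ip{h_{A,a}}{h_{B,b}} .
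\]
Each of $M$ and $N$ lists the inner products between two orthonormal systems, so it has operator norm at most $1$. By independence of the coordinates,
\begin{equation}\label{eq:difference}
\E_{x,y}\ip{f_A(x)}{f_B(y)}-\E_\gamma\ip{\Gamma_A}{\Gamma_B}
=\sum_{\alpha,\alpha'}\bigl(M^{\otimes R}-N^{\otimes R}\bigr)(\alpha,\alpha')\,\ip{\hat f_A(\alpha)}{\hat f_B(\alpha')} .
\end{equation}

The two matrices agree in row $0$ and column $0$. For $a,b\ge1$, the definition of $\mu_{AB}$ gives
\[
M(a,b)=\sum_{i\in A\cap B}h_{A,a}(i)h_{B,b}(i)+\frac1d\ip{h_{A,a}}{\one_{A\setminus B}}\ip{h_{B,b}}{\one_{B\setminus A}} ,
\]
where the second term is absent if $d=0$. The first term equals $N(a,b)$. Thus
\[
M-N=c_{AB}\,c_{BA}^{\mathsf T},\qquad\text{where}\quad c_{AB}(0):=0\quad\text{and}\quad c_{AB}(a):=\frac{\ip{h_{A,a}}{\one_{A\setminus B}}}{\sqrt d}\quad(a\ge1),
\]
with $c_{AB}:=0$ if $d=0$. Telescoping, we obtain
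\[
M^{\otimes R}-N^{\otimes R}=\sum_{j=1}^RM^{\otimes(j-1)}\otimes c_{AB}c_{BA}^{\mathsf T}\otimes N^{\otimes(R-j)} .
\]
For $\kappa\in\{0,\dots,m-1\}^{[R]\setminus\{j\}}$, let $(\kappa,a)$ be the index obtained by inserting $a$ in position $j$. Define
\[
K_j(A,B):=\sum_\kappa\Bigl\|\sum_{a=1}^{m-1}c_{AB}(a)\hat f_A(\kappa,a)\Bigr\|^2 .
\]
The matrix $M^{\otimes(j-1)}\otimes N^{\otimes(R-j)}$ has norm at most $1$. So the $j$-th term of the telescoping sum contributes at most
\[
\sqrt{K_j(A,B)K_j(B,A)}\le\tfrac12\bigl(K_j(A,B)+K_j(B,A)\bigr)
\]
to \eqref{eq:difference}. As $\D$ is symmetric, the expectation of \eqref{eq:difference} is at most $\sum_j\E K_j(A,B)$.

Now condition on $A$ and on a value $d\ge1$. The distribution $\D$ is invariant under permutations of $[k]$, so $A\setminus B$ is a uniform $d$-subset of $A$. Given reals $t_1,\dots,t_{m-1}$, put $h:=\sum_at_ah_{A,a}$. The entries of $h$ sum to zero, so $\sum_{i\ne i'}h(i)h(i')=-\|h\|^2$. Therefore
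\[
\E\Bigl(\sum_ac_{AB}(a)t_a\Bigr)^2=\frac1d\,\E\ip{h}{\one_{A\setminus B}}^2
=\frac1d\Bigl(\frac dm-\frac{d(d-1)}{m(m-1)}\Bigr)\|h\|^2\le\frac1m\sum_at_a^2 .
\]
The final bound is trivial when $d=0$. The coefficients $\hat f_A(\kappa,a)$ do not depend on $B$, so we may apply this bound for each $\kappa$ and each of the $k$ output coordinates. This gives
\[
\E[K_j(A,B)\mid A]\le\Inf_j(f_A)/m .
\]
Summing over $j$ and using \eqref{eq:totalinf} completes the proof.
\end{proof}

The second claim moves the vectors $\Gamma_A$ into the simplex.

\begin{claim}\label{claim:project}
There are maps $F^\gamma:\A\to\Delta_k$ such that $\E_\gamma\|\Gamma_A-F^\gamma(A)\|^2\le\xi^2$ for every $A\in\A$.
\end{claim}
\begin{proof}
The coordinates of $f_A$ sum to the constant $1$. By linearity, so do those of $\Gamma_A$. Let $\Gamma_A^+$ be the coordinatewise positive part of $\Gamma_A$, and let $\nu:=\sum_i\max\{-\Gamma_{A,i},0\}$. The vector $F^\gamma(A):=\Gamma_A^+/(1+\nu)$ lies in $\Delta_k$, and its $\ell_1$-distance from $\Gamma_A$ is $2\nu$.

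Each coordinate of $g_A$ satisfies the hypothesis of Theorem \ref{thm:moo}. Hence
\[
\E(2\nu)^2\le4k\sum_{i=1}^k\E\,\mathrm{dist}(\Gamma_{A,i},[0,1])^2\le4k^2\epsilon_0=\xi^2 .\qedhere
\]
\end{proof}

We can now finish the proof of the lemma. Fix $A$ and $B$, and write
\[
\ip{\Gamma_A}{\Gamma_B}-\ip{F^\gamma(A)}{F^\gamma(B)}=\ip{\Gamma_A-F^\gamma(A)}{\Gamma_B}+\ip{F^\gamma(A)}{\Gamma_B-F^\gamma(B)} .
\]
By \eqref{eq:moments}, Claim \ref{claim:project} and the Cauchy--Schwarz inequality, this has expectation at most $2\xi$. For the same reasons,
\[
\E_x\sum_{i\in A}f_{A,i}(x)=\E_\gamma\sum_{i\in A}\Gamma_{A,i}\le\E_\gamma\sum_{i\in A}F^\gamma_i(A)+\sqrt m\,\xi .
\]
Average over $(A,B)\sim\D$ and apply Claim \ref{claim:covariance}. Since $\gamma$ is independent of $(A,B)$, we get
\[
\test(f)\le\E_\gamma\val(F^\gamma)+\frac1{\eta m}+(2+\sqrt m)\xi .
\]
Theorem \ref{thm:value} gives $\val(F^\gamma)\le1+2n/k$ for every $\gamma$, and $(2+\sqrt m)\xi\le\eta$. \qed

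\subsection{Unweighted graphs}
Maximum happy edges is often stated for simple unweighted graphs in which several nodes may be precolored alike. A standard blow-up transfers the hardness to this setting.

\begin{corollary}\label{cor:unweighted}
Theorem \ref{thm:hard} holds for maximum happy edges with $k$ colors in simple unweighted graphs.
\end{corollary}
\begin{proof}
Take the instance of Section \ref{sec:reduction}, delete its loops and merge parallel edges. Its total weight is at most $m+1$. Because the nodes of $U$ have equal degrees, multiplying by a polynomially bounded integer $H$ makes all weights integral. Let $w$ be the resulting weights. Let $q$ be a polynomially bounded prime that exceeds all of them, as well as a large constant.

Replace each node $u$ by copies $(u,a)$ with $a\in\mathbb F_q^4$, and precolor the copies of $s_i$ with color $i$. For each edge $uv$, join $(u,a)$ to $(v,b)$ when $a\cdot b\in\{1,\dots,w(uv)\}$.

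For a non-trivial additive character $\psi$ of $\mathbb F_q$, the matrix $(\psi(a\cdot b))_{a,b}$ has norm $q^2$. So for all $X,Y\subseteq\mathbb F_q^4$ and $t\in\mathbb F_q$, the number of pairs in $X\times Y$ with $a\cdot b=t$ is within $q^2\sqrt{|X||Y|}$ of $|X||Y|/q$.

Given a coloring, let $F(u)\in\Delta_k$ be the distribution of colors among the copies of $u$. Sum the estimate over the colors, the values $t$ and the edges. The number of monochromatic edges, divided by $q^7H$, is then within $(m+1)/q$ of
\[
\frac1H\sum_{uv}w(uv)\ip{F(u)}{F(v)} .
\]
This expression is the expected value of the cut obtained by rounding $F$ independently, and every cut arises from some coloring. So its maximum is the optimum of the loopless weighted instance. The error $(m+1)/q$ can be made smaller than any given constant.
\end{proof}

\section{Limitations of our instances}
\subsection{No instance has gap below $\rho$}\label{sec:rounding}
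For completeness, we recall why the constant in our theorems cannot be lowered.

\begin{prop}[Langberg, Rabani and Swamy \cite{LRS06}]
Any solution of the CKR relaxation can be rounded in randomized polynomial time to a cut whose expected value is at least $\rho$ times the value of the solution.
\end{prop}
\begin{proof}
For an edge $uv$, let $z:=\sum_i\min\{x_i^u,x_i^v\}$. The rounding of Kleinberg and Tardos \cite{KT02} produces a cut $P$ with $\Pr[P(u)=i]=x^u_i$ and $\Pr[P(u)=P(v)]\ge z/(2-z)$; see also \cite{BGH20}. Use this cut with probability $\rho$. Otherwise give all non-terminals the label $1$.

If $u$ or $v$ is a terminal, the first cut keeps $uv$ with probability exactly $z$. If neither is a terminal, then $uv$ is kept with overall probability at least $\rho z/(2-z)+1-\rho$, which is at least $\rho z$ by \eqref{eq:opt}.
\end{proof}

\subsection{A fixed number of terminals}
Our instance needs $k$ to be much larger than $n$. The cut that gives every set the label $1$ has value $1+(1-J)m/k$ on $I$, so for our choice of $p$ the error term in Theorem \ref{thm:value} has the correct order. Our results therefore determine the threshold when the number of terminals is unbounded, but they do not determine $\rho_k$ for an individual $k$. They also leave open whether semidefinite programming beats the CKR relaxation for a fixed $k\ge3$. By Theorem \ref{thm:hard}, any such advantage is $O(k^{-1/3})$, assuming the Unique Games Conjecture and $\mathrm{P}\ne\mathrm{NP}$.

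\begin{thebibliography}{MNRS08}

\bibitem[AMM17]{AMM17}
H.~Angelidakis, Y.~Makarychev, and P.~Manurangsi.
An improved integrality gap for the C\u{a}linescu--Karloff--Rabani relaxation for multiway cut.
In \emph{IPCO}, pages 39--50, 2017.

\bibitem[BCKM18]{BCKM18}
K.~B\'erczi, K.~Chandrasekaran, T.~Kir\'aly, and V.~Madan.
Improving the integrality gap for multiway cut.
arXiv:1807.09735, 2018.

\bibitem[BGH+20]{BGH20}
M.~Bavarian, B.~Ghazi, E.~Haramaty, P.~Kamath, R.~L. Rivest, and M.~Sudan.
Optimality of correlated sampling strategies.
\emph{Theory of Computing}, 16, 2020. arXiv:1612.01041.

\bibitem[BHPZ26]{BHPZ26}
J.~Brakensiek, N.~Huang, A.~Potechin, and U.~Zwick.
Improved lower bounds on the approximability of multiway cut using Sherali--Adams relaxations.
arXiv:2611.05511, 2026.

\bibitem[CKR00]{CKR00}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani.
An improved approximation algorithm for multiway cut.
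\emph{Journal of Computer and System Sciences}, 60(3):564--574, 2000.

\bibitem[CM26]{CM26}
D.~Chakarov and Y.~Makarychev.
An integrality-gap lower bound of 1.2325 for minimum multiway cut.
arXiv:2611.06957, 2026.

\bibitem[DJP+94]{DJPSY94}
E.~Dahlhaus, D.~Johnson, C.~Papadimitriou, P.~Seymour, and M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM Journal on Computing}, 23(4):864--894, 1994.

\bibitem[Kho02]{Kho02}
S.~Khot.
On the power of unique 2-prover 1-round games.
In \emph{STOC}, pages 767--775, 2002.

\bibitem[KKMO07]{KKMO07}
S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell.
Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?
\emph{SIAM Journal on Computing}, 37(1):319--357, 2007.

\bibitem[KR08]{KR08}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\varepsilon$.
\emph{Journal of Computer and System Sciences}, 74(3):335--349, 2008.

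\bibitem[KT02]{KT02}
J.~Kleinberg and \'E.~Tardos.
Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields.
\emph{Journal of the ACM}, 49(5):616--639, 2002.

\bibitem[LRS06]{LRS06}
M.~Langberg, Y.~Rabani, and C.~Swamy.
Approximation algorithms for graph homomorphism problems.
In \emph{APPROX}, pages 176--187, 2006.

\bibitem[MNRS08]{MNRS08}
R.~Manokaran, J.~Naor, P.~Raghavendra, and R.~Schwartz.
SDP gaps and UGC hardness for multiway cut, 0-extension, and metric labeling.
In \emph{STOC}, pages 11--20, 2008.

\bibitem[MOO10]{MOO10}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
Noise stability of functions with low influences: invariance and optimality.
\emph{Annals of Mathematics}, 171(1):295--341, 2010.

\bibitem[MV15]{MV15}
M.~Mirzakhani and J.~Vondr\'ak.
Sperner's colorings, hypergraph labeling problems and fair division.
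In \emph{SODA}, pages 873--886, 2015.

\bibitem[Ope26]{OAI26}
OpenAI.
The Unique Games Theorem.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Rag08]{Rag08}
P.~Raghavendra.
Optimal algorithms and inapproximability results for every CSP?
In \emph{STOC}, pages 245--254, 2008.

\bibitem[ZL15]{ZL15}
P.~Zhang and A.~Li.
Algorithmic aspects of homophyly of networks.
\emph{Theoretical Computer Science}, 593:117--131, 2015.

\bibitem[ZXJ+18]{ZXJ18}
P.~Zhang, Y.~Xu, T.~Jiang, A.~Li, G.~Lin, and E.~Miyano.
Improved approximation algorithms for the maximum happy vertices and edges problems.
\emph{Algorithmica}, 80(5):1412--1438, 2018.

\end{thebibliography}
\end{document}
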